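\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cE}{\mathcal{E}}
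\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BGm}{\mathrm{B}\mathbb{G}_{m}}

\title[Flag correspondences and factorizations]{Flag correspondences and factorizations through a line bundle: a short proof of the categorical Clifford relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang and Zong proved that the two mixed composites of flag functors on a derived Grassmannian lie in fiber sequences with a common first term and explicitly filtered third terms.
We give a short proof of their theorem, in every rank and over an arbitrary base.
The two convolution spaces are open substacks of a single stack, which classifies factorizations of a tautological map through a line bundle, and the fiber sequences come from restriction to these open substacks.
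One calculation gives both filtrations.
The proof uses neither derived blow-ups nor Rees algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When two operators are defined by correspondences, computing their commutator amounts to comparing two fiber products.
For correspondences that raise and lower a rank by one, these fiber products often agree away from the diagonal, and the commutator measures how they differ over it.

Two-step flags between Grassmannians are a basic example, and the resulting operators satisfy Clifford relations.
For the derived Grassmannians of \cite{JiangGr}, a Clifford action on \(K_{0}\) was obtained by Jiang, Li, and Zhao \cite{JLZ}.
Jiang and Zong \cite{JZ} then lifted the mixed relation to a pair of fiber sequences of functors.
This is the main theorem of their paper, and it underlies their results on semiorthogonal decompositions and spherical twists.

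Their proof compares the two fiber products on a common derived blow-up.
We instead embed both of them as open substacks of one stack.
The comparison maps then become restriction maps, and their cofibers can be read off from a grading.

\subsection{Main results}

Fix a prestack \(X\) and a perfect complex \(\cE\) on \(X\) with Tor-amplitude in \([0,1]\) and rank \(r \in \ZZ\).
Write \(G_{d} = \Gr_{X}(\cE,d)\) for the derived Grassmannian of rank \(d\) quotients, and \(R_{d} \to \cE \to Q_{d}\) for its tautological fiber sequence.
The space \(F_{d} = \Flag_{X}(\cE;d,d+1)\) has projections
\[
    G_{d} \xleftarrow{\ j_{d}\ } F_{d} \xrightarrow{\ \pi_{d}\ } G_{d+1}
\]
and carries the line bundle \(L_{d+1} = \fib(Q_{d+1} \to Q_{d})\).
For \(a \in \ZZ\), the flag functor and its left adjoint are
\[
    \Psi_{d,a} = j_{d,*}\bigl(L_{d+1}^{a} \otimes \pi_{d}^{*}(-)\bigr), \qquad
    \Psi_{d,a}^{L} = \pi_{d,*}\bigl(\omega_{\pi_{d}} \otimes L_{d+1}^{-a} \otimes j_{d}^{*}(-)\bigr).
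\]
We give a new proof of the first main theorem of \cite{JZ}.

\begin{maintheorem}[{Jiang--Zong \cite[\S1.1 and Theorem~2.11]{JZ}}]
\label{thm:main}
Let \(d \geq 1\) and \(a,b \in \ZZ\), and set \(s = a-b\) and \(u = -r-s\).
Then \(\Perf(G_{d})\) has endofunctors \(\cM_{a,b}\) and \(\cH^{\pm}_{a,b}\) that lie in canonical fiber sequences
\[
\begin{aligned}
    \cM_{a,b} &\longrightarrow \Psi_{d-1,b}^{L}\Psi_{d-1,a} \longrightarrow \cH^{+}_{a,b},\\
    \cM_{a,b} &\longrightarrow \Psi_{d,a+1}\Psi_{d,b+1}^{L}[-1] \longrightarrow \cH^{-}_{a,b}
\end{aligned}
\]
and have the following properties.
\begin{enumerate}
\item If \(s < 0\), then \(\cH^{+}_{a,b} = 0\).
Otherwise it has a finite filtration whose pieces, attached in the order \(t = s,s-1,\ldots,0\), are
\[
    \gr_{t}\cH^{+}_{a,b} \simeq - \otimes \Sym^{t}R_{d} \otimes \Gamma^{s-t}Q_{d}.
\]
\item If \(u < 0\), then \(\cH^{-}_{a,b} = 0\).
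Otherwise it has a finite filtration whose pieces, attached in the order \(t = 0,1,\ldots,u\), are
\[
    \gr_{t}\cH^{-}_{a,b} \simeq - \otimes \bigl(\Sym^{t}R_{d} \otimes \Gamma^{u-t}Q_{d}\bigr)^{\vee} \otimes \det\cE^{\vee}[2d-r].
\]
\end{enumerate}
\end{maintheorem}

The proof starts from the map
\[
    \phi \colon R^{(1)} \longrightarrow \cE \longrightarrow Q^{(2)}
\]
on \(G_{d} \times_{X} G_{d}\), where superscripts indicate the factor.
Its zero locus is the diagonal.
Let \(\fZ\) be the stack of all factorizations
\[
    R^{(1)} \xrightarrow{\ x\ } L \xrightarrow{\ y\ } Q^{(2)}
\]
of \(\phi\) through a line bundle.
If \(y\) is a subbundle, its cokernel is a common rank \(d-1\) quotient of \(Q^{(1)}\) and \(Q^{(2)}\).
If \(x\) is surjective, the pushout of \(\cE\) along \(x\) is a rank \(d+1\) quotient mapping onto both.
These two open substacks of \(\fZ\) are exactly the two convolution spaces (Lemma~\ref{lem:open}).
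Moreover, up to one common twist, both composites in Theorem~\ref{thm:main} have kernel \(L^{d+s}\).

We define \(\cM_{a,b}\) by the same kernel on all of \(\fZ\).
The two restriction maps give the two fiber sequences, and Lemma~\ref{lem:restriction} computes both cofibers.
The only cohomological input is the description of the direct images of \(\cO(k)\) on a derived projectivization (Theorem~\ref{thm:serre}), which is also an input in \cite{JZ}.

For their applications, Jiang and Zong also show that the maps to \(\cH^{+}_{a,b}\) at \(s = 0\) and to \(\cH^{-}_{a,b}\) at \(u = 0\) are adjunction counits.
We prove this for our maps in Section~\ref{sec:counits}.
The later sections of \cite{JZ} use the blow-up construction only through Theorem~\ref{thm:main} and these two identifications.
Their deductions of the Clifford relations on \(K_{0}\), the Fock decompositions, and the rank zero results therefore apply without change, and we do not repeat them.

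\subsection{Related work}

The closest work is \cite[\S2]{JZ}, from which we take the statement, most of the notation, and the convolution description of the two composites.
The argument there first identifies a space of quadruples of quotients with the derived blow-up of each convolution space along its diagonal.
It then invokes the description of derived blow-ups by Rees algebras due to Hekking, Khan, and Rydh \cite{HKR}.
Local models for the two diagonals are used to compare these Rees algebras with direct images of line bundles, and a last pushforward along a projective bundle produces the graded pieces.
This strategy develops ideas of Negu\c{t} \cite{Negut} and Zhao \cite{ZhaoQuiver,ZhaoVanishing}.
Lemmas~\ref{lem:open} and~\ref{lem:restriction} replace all of these steps.
For ordinary complex Grassmannians, the range \(-r-1 \leq s \leq 1\) had been treated earlier by Hsu \cite{Hsu}.

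Our tools have classical origins.
The description of the diagonal as the zero locus of \(\phi\) is that of Beilinson \cite{Beilinson} and Kapranov \cite{Kapranov}.
Presenting the two sides of a flip by one \(\ZZ\)-graded algebra goes back to Reid \cite{Reid} and Thaddeus \cite{Thaddeus}.
Controlling restriction to a semistable locus through the weights of local cohomology is a method of Teleman \cite{Teleman}, developed further by Halpern-Leistner \cite{HL} and by Ballard, Favero, and Katzarkov \cite{BFK}.
In particular, Lemma~\ref{lem:restriction} is a derived, relative version of the familiar local cohomology calculation for the standard flip, for which see Yeung \cite[\S\S1--2]{Yeung}.
Our contribution is the observation that the two convolution spaces, together with their kernels, are the two sides of such a wall-crossing.

\subsection{Conventions and notation}
\leavevmode

\smallskip\noindent\textbf{Categories.}
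Categories are \(\infty\)-categories, prestacks are functors on animated rings, and every operation is derived.
Tor-amplitude is indexed homologically.
A map of connective complexes is called surjective if it is so on \(\pi_{0}\).
Evident pullbacks are omitted from the notation.
We use base change and the projection formula for quasi-compact, quasi-separated relative derived schemes without comment.

\smallskip\noindent\textbf{Powers and filtrations.}
We set \(\Sym^{k} = 0\) for \(k < 0\).
For a vector bundle \(Q\), the divided power \(\Gamma^{k}Q\) is \((\Sym^{k}Q^{\vee})^{\vee}\).
The pieces of a filtration \(0 = H_{0} \to \cdots \to H_{l} = H\) are the cofibers of its arrows, and they are attached in order from left to right.

\smallskip\noindent\textbf{Gradings.}
Let \(L\) be the universal line bundle on \(\BGm\).
For a prestack \(Y\), we identify the symmetric monoidal category \(\QCoh(Y \times \BGm)\) with that of \(\ZZ\)-graded objects of \(\QCoh(Y)\).
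The degree \(n\) component \(M_{n}\) of \(M\) is the pushforward of \(M \otimes L^{n}\) to \(Y\).

\section{Flag correspondences and factorizations}
\label{sec:proof}

This section contains the whole proof of Theorem~\ref{thm:main}.
We write down the two kernels, embed the convolution spaces in the stack of factorizations, and compute the cofibers of the restriction maps.

\subsection{Flag functors and their kernels}

A point of \(G_{d}\) over \(T \to X\) is a surjection from \(\cE_{T}\) to a vector bundle of rank \(d\).
A point of \(F_{d}\) is a chain of such surjections \(\cE_{T} \to Q_{d+1} \to Q_{d}\).
Both spaces are proper relative derived schemes over \(X\) \cite[\S4]{JiangGr}.
For a connective complex \(P\) on a prestack \(Y\), we write \(\PP_{Y}(P) = \Gr_{Y}(P,1)\), with universal quotient \(\cO(1)\).

We will use Jiang's extension of Serre's calculation of the cohomology of projective space.

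\begin{theorem}[{\cite[Theorem~5.6]{JiangProj} and \cite[Corollary~4.47]{JiangGr}}]
\label{thm:serre}
Let \(P\) be a perfect complex on a prestack \(Y\), with Tor-amplitude in \([0,1]\) and rank \(\rho\), and let \(p \colon \PP_{Y}(P) \to Y\) be the projection.
\begin{enumerate}
\item The map \(p\) is proper and quasi-smooth.
The functor \(p_{*}\) preserves perfect complexes and has right adjoint \(\omega_{p} \otimes p^{*}(-)\), where \(\omega_{p} = \det P \otimes \cO(-\rho)[\rho-1]\).
\item For each \(k \in \ZZ\), the tautological map \(\Sym^{k}P \to p_{*}\cO(k)\) extends to a canonical fiber sequence, compatible with base change,
\[
    \Sym^{k}P \longrightarrow p_{*}\cO(k) \longrightarrow \bigl(\Sym^{-\rho-k}P \otimes \det P\bigr)^{\vee}[1-\rho].
\]
\end{enumerate}
\end{theorem}

For such \(P\) and \(k \geq 0\), the complex \(\Sym^{k}P\) is perfect with Tor-amplitude in \([0,k]\) \cite[\S3]{JiangGr}.
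The theorem applies to \(R_{d}\), which has rank \(r-d\) and is locally a direct summand of \(\cE\).

Given \(Q_{d}\), a flag amounts to a line quotient \(R_{d} \to L_{d+1}\), from which \(Q_{d+1}\) is recovered as the pushout \(\cE \sqcup_{R_{d}} L_{d+1}\).
Given \(Q_{d+1}\), it amounts to a line subbundle \(L_{d+1} \to Q_{d+1}\), with cofiber \(Q_{d}\).
Hence, as in \cite[Corollary~4.34]{JiangGr},
\begin{equation}
\label{eq:flag}
    F_{d} \simeq \PP_{G_{d}}(R_{d}) \simeq \PP_{G_{d+1}}(Q_{d+1}^{\vee}), \qquad
    \omega_{\pi_{d}} = \det Q_{d+1}^{\vee} \otimes L_{d+1}^{d+1}[d].
\end{equation}
In particular, \(\Psi_{d,a}\) and \(\Psi_{d,a}^{L}\) preserve perfect complexes.

Now fix \(d \geq 1\) and \(a,b \in \ZZ\), and put \(Y = G_{d} \times_{X} G_{d}\), with diagonal \(\Delta \colon G_{d} \to Y\).
A superscript \((i)\) denotes pullback from the \(i\)-th factor of a fiber product, and we abbreviate \(R_{d}^{(i)}\), \(Q_{d}^{(i)}\) to \(R^{(i)}\), \(Q^{(i)}\).
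A kernel \(K \in \QCoh(Y)\) defines the endofunctor \(\pr_{1,*}(K \otimes \pr_{2}^{*}(-))\) of \(\QCoh(G_{d})\).
This assignment is exact in \(K\) and sends \(\Delta_{*}V\) to \(- \otimes V\).

The convolution spaces are
\[
    Z^{-} = F_{d-1} \times_{G_{d-1}} F_{d-1}, \qquad Z^{+} = F_{d} \times_{G_{d+1}} F_{d},
\]
and the maps \(q_{\pm} \colon Z^{\pm} \to Y\) record the two quotients of rank \(d\).
Name the tautological lines by
\[
    (L,L') = \bigl(L_{d}^{(2)},L_{d}^{(1)}\bigr) \ \text{on } Z^{-}, \qquad
    (L,L') = \bigl(L_{d+1}^{(1)},L_{d+1}^{(2)}\bigr) \ \text{on } Z^{+}.
\]

\begin{lemma}
\label{lem:kernels}
Put \(\delta_{i} = \det Q^{(i)}\) and \(N = \delta_{1}^{d-b-1} \otimes \delta_{2}^{b-d}[d-1]\).
The functors \(\Psi_{d-1,b}^{L}\Psi_{d-1,a}\) and \(\Psi_{d,a+1}\Psi_{d,b+1}^{L}[-1]\) have kernels \(N \otimes q_{-,*}L^{d+s}\) and \(N \otimes q_{+,*}L^{d+s}\), respectively.
\end{lemma}

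\begin{proof}
By base change and \eqref{eq:flag}, the kernels are the direct images of
\[
\begin{aligned}
    &\delta_{1}^{-1} \otimes (L')^{d-b} \otimes L^{a}[d-1] &&\text{on } Z^{-},\\
    &\det Q_{d+1}^{\vee} \otimes (L')^{d-b} \otimes L^{a+1}[d-1] &&\text{on } Z^{+}.
\end{aligned}
\]
On \(Z^{+}\) we have \(\det Q_{d+1} \simeq \delta_{1} \otimes L \simeq \delta_{2} \otimes L'\), so the second expression takes the same form as the first.
On \(Z^{-}\) we have \(\det Q_{d-1} \simeq \delta_{1} \otimes (L')^{-1} \simeq \delta_{2} \otimes L^{-1}\).
Thus \(L' \simeq L \otimes \delta_{1} \otimes \delta_{2}^{-1}\) on both spaces, and both expressions become \(N \otimes L^{d+s}\).
\end{proof}

\subsection{The stack of factorizations}

Recall that \(\phi\) is the composite \(R^{(1)} \to \cE \to Q^{(2)}\) on \(Y\).

\begin{definition}
Let \(\fZ\) be the prestack over \(Y\) whose points over \(T \to Y\) consist of a line bundle \(L\) on \(T\), maps \(x \colon R^{(1)} \to L\) and \(y \colon L \to Q^{(2)}\), and a homotopy \(y \circ x \simeq \phi\).
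\end{definition}

\begin{lemma}
\label{lem:open}
There are canonical identifications over \(Y\), the first two of which respect the line bundles called \(L\):
\begin{enumerate}
\item \(Z^{+}\) is the open locus in \(\fZ\) where \(x\) is surjective;
\item \(Z^{-}\) is the open locus in \(\fZ\) where \(y^{\vee}\) is surjective;
\item \(\Delta \colon G_{d} \to Y\) is the zero locus of \(\phi\), that is, it classifies null-homotopies of \(\phi\).
\end{enumerate}
\end{lemma}

\begin{proof}
Fix \(T \to Y\).
A map under \(\cE\) between two quotients of \(\cE\) is automatically surjective.
Each step below is an equivalence of spaces given by a universal property, and so is natural in \(T\).

(1) A lift to \(Z^{+}\) is a flag \(\cE \to V \to Q^{(1)}\), with \(V\) of rank \(d+1\), together with a map \(V \to Q^{(2)}\) under \(\cE\).
The flag amounts to a surjection \(x \colon R^{(1)} \to L\), with \(V = \cE \sqcup_{R^{(1)}} L\).
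A map from this pushout to \(Q^{(2)}\) under \(\cE\) amounts to a map \(y \colon L \to Q^{(2)}\) with a homotopy \(y \circ x \simeq \phi\).

(2) A lift to \(Z^{-}\) is a flag \(\cE \to Q^{(2)} \to W\), with \(W\) of rank \(d-1\), together with a map \(Q^{(1)} \to W\) under \(\cE\).
The flag amounts to a map \(y \colon L \to Q^{(2)}\) with surjective dual, with \(W = \cofib(y)\).
Since \(Q^{(1)} = \cofib(R^{(1)} \to \cE)\), a map \(Q^{(1)} \to W\) under \(\cE\) is a null-homotopy of \(R^{(1)} \xrightarrow{\phi} Q^{(2)} \to W\).
This is the same as a lift \(x\) of \(\phi\) to \(L = \fib(Q^{(2)} \to W)\).

(3) A null-homotopy of \(\phi\) is a map \(Q^{(1)} \to Q^{(2)}\) under \(\cE\).
Such a map is a surjection between vector bundles of the same rank, hence an equivalence.
\end{proof}

\subsection{Restriction to the two open substacks}
\label{subsec:restriction}

If we regard \(\phi\) as a pairing between \(R^{(1)}\) and \((Q^{(2)})^{\vee}\), then \(x\) and \(y^{\vee}\) play symmetric roles.
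It is therefore enough to treat one open substack, for a general pairing.

For the moment, let \(Y\) be any prestack.
Let \(P\) and \(P'\) be perfect complexes on \(Y\) with Tor-amplitude in \([0,1]\), let \(\rho\) be the rank of \(P\), and let \(\phi \colon P \otimes P' \to \cO_{Y}\) be a map with zero locus \(\iota \colon D \to Y\).
Let \(\fZ\) classify a line bundle \(L\), maps \(x \colon P \to L\) and \(x' \colon P' \to L^{-1}\), and a homotopy \(x \otimes x' \simeq \phi\).
By the universal property of symmetric algebras, \(\fZ\) is the relative spectrum over \(Y \times \BGm\) of the graded algebra
\[
    A = (\Sym P \otimes \Sym P') \otimes_{\Sym(P \otimes P')} \cO_{Y}, \qquad \deg P = 1, \quad \deg P' = -1,
\]
where \(\Sym(P \otimes P') \to \cO_{Y}\) is given by \(\phi\).
Thus \(A_{n}\) is the direct image of \(L^{n}\) along \(\fZ \to Y\).
Setting \(x = 0\) leaves \(x'\) arbitrary and turns the homotopy into a null-homotopy of \(\phi\).
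In terms of algebras, base change along the augmentation of \(\Sym P\) gives
\begin{equation}
\label{eq:x=0}
    A \otimes_{\Sym P} \cO_{Y} \simeq \Sym P' \otimes \iota_{*}\cO_{D}.
\end{equation}

\begin{lemma}
\label{lem:restriction}
Let \(Z \subseteq \fZ\) be the open locus where \(x\) is surjective, with projection \(q \colon Z \to Y\).
Let \(n \in \ZZ\) and put \(m = -\rho-n\).
The cofiber of the restriction map \(A_{n} \to q_{*}L^{n}\) is zero if \(m < 0\).
Otherwise it has a canonical finite filtration with pieces
\[
    \bigl(\Sym^{t}P \otimes \det P\bigr)^{\vee} \otimes \Sym^{m-t}P' \otimes \iota_{*}\cO_{D}[1-\rho],
\]
attached in the order \(t = 0,1,\ldots,m\).
\end{lemma}

\begin{proof}
Put \(S = \Sym P\).
Its relative spectrum over \(Y \times \BGm\) classifies pairs \((L,x)\).
The locus where \(x\) is surjective is \(\PP_{Y}(P)\), by definition, and its inclusion is a quasi-compact open immersion.
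The direct image of the structure sheaf under this inclusion is the graded \(S\)-module with components \(p_{*}\cO(k)\).
Let \(C\) be the cofiber of the restriction map from \(S\) to this module.
By Theorem~\ref{thm:serre}(2),
\[
    C_{k} \simeq \bigl(\Sym^{-\rho-k}P \otimes \det P\bigr)^{\vee}[1-\rho].
\]
Since \(Z\) is the preimage of \(\PP_{Y}(P)\) in \(\fZ\), base change gives
\[
    \cofib(A_{n} \to q_{*}L^{n}) \simeq (A \otimes_{S} C)_{n}.
\]

As \(S\) is nonnegatively graded, the components of \(C\) of degree at least \(k\) form a graded \(S\)-module \(C_{\geq k}\), and \(C\) is the colimit of
\[
    0 = C_{\geq 1-\rho} \longrightarrow C_{\geq -\rho} \longrightarrow C_{\geq -\rho-1} \longrightarrow \cdots.
\]
The cofiber of \(C_{\geq k+1} \to C_{\geq k}\) is \(C_{k}\), placed in degree \(k\).
It is concentrated in a single degree, so \(S\) acts on it through the augmentation \(S \to S_{0} = \cO_{Y}\).
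By \eqref{eq:x=0}, the colimit-preserving functor \((A \otimes_{S} -)_{n}\) sends it to
\[
    C_{k} \otimes (A \otimes_{S} \cO_{Y})_{n-k} \simeq C_{k} \otimes \Sym^{k-n}P' \otimes \iota_{*}\cO_{D}.
\]
This vanishes for \(k < n\).
Only the steps \(k = -\rho,-\rho-1,\ldots,n\) remain, and there are none if \(m < 0\).
Substituting \(t = -\rho-k\) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(Y = G_{d} \times_{X} G_{d}\), \(P = R^{(1)}\), \(P' = (Q^{(2)})^{\vee}\), and \(x' = y^{\vee}\), and put \(n = d+s\).
By Lemma~\ref{lem:open}, we have \(\iota = \Delta\), and restriction from \(\fZ\) to \(Z^{-}\) and \(Z^{+}\) gives maps of kernels
\[
    N \otimes q_{-,*}L^{n} \longleftarrow N \otimes A_{n} \longrightarrow N \otimes q_{+,*}L^{n}.
\]
Define \(\cM_{a,b}\) by the middle kernel, \(\cH^{+}_{a,b}\) by the cofiber of the left map, and \(\cH^{-}_{a,b}\) by the cofiber of the right map.
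Lemma~\ref{lem:kernels} yields the two fiber sequences.
It remains to read off the cofibers, using \(\Delta^{*}N \simeq \det Q_{d}^{\vee}[d-1]\).

For the right map, apply Lemma~\ref{lem:restriction} as stated.
Here \(\rho = r-d\) and \(m = u\).
Since \(\det R_{d} \otimes \det Q_{d} \simeq \det\cE\), the pieces tensored with \(N\) are
\[
    \Delta_{*}\Bigl((\Sym^{t}R_{d})^{\vee} \otimes \Sym^{u-t}Q_{d}^{\vee} \otimes \det\cE^{\vee}\Bigr)[2d-r], \qquad t = 0,1,\ldots,u.
\]
This is assertion (2).

For the left map, exchange \(P\) and \(P'\), which replaces \(L\) by \(L^{-1}\) and \(n\) by \(-n\).
Now \(\rho = d\) and \(m = s\).
The factor \(\det Q_{d}[1-d]\) cancels against \(\Delta^{*}N\), leaving
\[
    \Delta_{*}\bigl(\Gamma^{i}Q_{d} \otimes \Sym^{s-i}R_{d}\bigr), \qquad i = 0,1,\ldots,s.
\]
With \(t = s-i\), this is assertion (1).

These filtrations show that \(\cH^{\pm}_{a,b}\) preserve perfect complexes.
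So do the flag functors and their left adjoints, and hence so does \(\cM_{a,b}\).
\end{proof}

The construction involves no choices.
It takes place among kernels on \(G_{d} \times_{X} G_{d}\), so the fiber sequences and filtrations are \(X\)-linear and commute with base change in \(X\).

\begin{example}
Let \(X = \Spec\ZZ\), \(\cE = \cO^{\oplus 2}\), and \(d = 1\).
Then \(Z^{\pm} \simeq Y = \PP^{1} \times \PP^{1}\), and locally \(A = \cO_{Y}[x,y]/(xy-\phi)\).
For \(n = s+1 \geq 0\), we find \(A_{n} = (R^{(1)})^{\otimes n}\).
Restriction to \(Z^{+}\) is an isomorphism, and restriction to \(Z^{-}\) is \(\phi^{n} \colon (R^{(1)})^{\otimes n} \to (Q^{(2)})^{\otimes n}\).
The filtration of its cokernel by order of vanishing along the diagonal gives the \(s+1\) pieces of \(\cH^{+}_{a,b}\).
\end{example}

\section{The two walls: adjunction counits}
\label{sec:counits}

When \(s = 0\) or \(u = 0\), the corresponding filtration in Theorem~\ref{thm:main} has a single piece.
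In this section we identify the map onto that piece, recovering \cite[Lemmas~2.13 and~2.14]{JZ} for our fiber sequences.
As in \cite{JZ}, we recognize the counit as restriction to a diagonal followed by a trace.

We first normalize the trace.
For \(k = -\rho\), the second arrow in Theorem~\ref{thm:serre}(2) gives a map \(\sigma \colon p_{*}\omega_{p} \to \cO_{Y}\).
By adjunction, \(\sigma\) is the trace precomposed with multiplication by a function \(f\) on \(\PP_{Y}(P)\), and \(\sigma^{\vee} \colon \cO_{Y} \to p_{*}\cO\) sends \(1\) to \(f\).
The fiber \(\Sym^{-\rho}P \otimes \det P[\rho-1]\) of \(\sigma\) has Tor-amplitude in negative degrees.
Hence \(\sigma^{\vee}\) is surjective, so that \(1\) is locally a multiple of \(f\), and \(f\) is a unit.
We may therefore take \(\sigma\) as the trace in the duality of Theorem~\ref{thm:serre}(1), and we do so.

\begin{proposition}
\label{prop:counits}
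\leavevmode
\begin{enumerate}
\item If \(s = 0\), the map \(\Psi_{d-1,a}^{L}\Psi_{d-1,a} \to \cH^{+}_{a,a} \simeq \id\) is the adjunction counit.
\item If \(u = 0\), the right adjoint \(\Psi_{d,a+1}^{R}\) of \(\Psi_{d,a+1}\) satisfies
\[
    \Psi_{d,b+1}^{L}[-1] \simeq \Psi_{d,a+1}^{R} \otimes \det\cE^{\vee}[2d-r],
\]
and the map \(\Psi_{d,a+1}\Psi_{d,b+1}^{L}[-1] \to \cH^{-}_{a,b}\) is the counit \(\Psi_{d,a+1}\Psi_{d,a+1}^{R} \to \id\) tensored with \(\det\cE^{\vee}[2d-r]\).
\end{enumerate}
\end{proposition}

\begin{proof}
Consider Lemma~\ref{lem:restriction} with \(n = -\rho\).
Setting \(x' = 0\) gives a map of graded \(S\)-algebras \(A \to \bar{A} = S \otimes \iota_{*}\cO_{D}\), by the symmetric counterpart of \eqref{eq:x=0}.
It cuts out \(\PP_{D}(P)\) in \(Z\) and induces a commutative square
\[
\begin{tikzcd}
    q_{*}L^{n} \arrow[r] \arrow[d] & (A \otimes_{S} C)_{n} \arrow[d] \\
    p_{*}\cO(n) \otimes \iota_{*}\cO_{D} \arrow[r] & (\bar{A} \otimes_{S} C)_{n} = C_{n} \otimes \iota_{*}\cO_{D}.
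\end{tikzcd}
\]
The right arrow respects the filtrations induced by the \(C_{\geq k}\).
Each of them has only the piece \(k = n\), on which the arrow is the identity of \(C_{n} \otimes \iota_{*}\cO_{D}\).
Thus the top arrow is restriction to the locus \(x' = 0\), followed by the trace \(\sigma\) twisted by \(\det P^{\vee}[1-\rho]\).

In both of our applications, this locus is a relative diagonal.
On \(Z^{+}\), the map \(y\) is the composite \(L_{d+1}^{(1)} \to Q_{d+1} \to Q^{(2)}\), and a null-homotopy of it identifies the quotients \(Q^{(1)}\) and \(Q^{(2)}\) of \(Q_{d+1}\).
So \(y = 0\) is the diagonal \(F_{d} \to Z^{+}\).
On \(Z^{-}\), the map \(x\) is the composite \(R^{(1)} \to R_{d-1} \to L_{d}^{(2)}\), and a null-homotopy of it identifies the quotients \(L_{d}^{(1)}\) and \(L_{d}^{(2)}\) of \(R_{d-1}\).
So \(x = 0\) is the diagonal \(F_{d-1} \to Z^{-}\).
Under base change, restriction to these diagonals induces the counits \(\pi_{d}^{*}\pi_{d,*} \to \id\) and \(j_{d-1}^{*}j_{d-1,*} \to \id\), respectively.

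For \(s = 0\), write \(j = j_{d-1}\) and \(\pi = \pi_{d-1}\).
On an object \(M\), our map is then
\[
    \pi_{*}\bigl(\omega_{\pi} \otimes L_{d}^{-a} \otimes j^{*}j_{*}(L_{d}^{a} \otimes \pi^{*}M)\bigr)
    \longrightarrow \pi_{*}(\omega_{\pi} \otimes \pi^{*}M) \xrightarrow{\ \sigma\ } M.
\]
This is the counit of the composite adjunction, which proves (1).

For \(u = 0\), write \(j = j_{d}\) and \(\pi = \pi_{d}\), so that \(\Psi_{d,a+1}^{R} = \pi_{*}(L_{d+1}^{-a-1} \otimes \omega_{j} \otimes j^{*}(-))\).
We have \(b = a+r\), \(\omega_{\pi} \simeq \det Q_{d}^{\vee} \otimes L_{d+1}^{d}[d]\), and \(\omega_{j} = \det R_{d} \otimes L_{d+1}^{d-r}[r-d-1]\).
Therefore
\[
    L_{d+1}^{-b-1} \otimes \omega_{\pi}[-1] \simeq L_{d+1}^{-a-1} \otimes \omega_{j} \otimes \det\cE^{\vee}[2d-r],
\]
which compares the two adjoints.
After removing the factor \(\det\cE^{\vee}[2d-r]\), our map is
\[
    j_{*}\bigl(L_{d+1}^{a+1} \otimes \pi^{*}\pi_{*}(L_{d+1}^{-a-1} \otimes \omega_{j} \otimes j^{*}M)\bigr)
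    \longrightarrow j_{*}(\omega_{j} \otimes j^{*}M) \xrightarrow{\ \sigma\ } M.
\]
This is again the counit of the composite adjunction, which proves (2).
\end{proof}

\end{document}
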